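\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dive}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Talenti functions and Ricci curvature]{Talenti functions of the Green distance\\ and Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a complete nonparabolic manifold with nonnegative Ricci curvature, of dimension $n\ge3$, and let $b=G^{1/(2-n)}$, where $G$ is the Green function with pole at an arbitrary point. We consider the Hardy--Sobolev inequalities obtained from the Euclidean ones by replacing $|x|$ with $b$ and inserting the density $|\nabla b|^2$. In a range of parameters that depends only on $n$ and includes the critical Sobolev exponent, we prove that they hold with the Euclidean best constant and that their extremals are exactly the Euclidean extremals composed with $b$. In a smaller, subcritical range we classify all positive solutions of the corresponding equation, with no condition at the pole or at infinity. No symmetry or further volume growth assumption is made on $M$. The proof rests on a spectral gap across the level sets of $G$.
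\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 35R01, 35B33, 46E35, 53C21.}

\smallskip
\noindent\underline{Keywords}: critical equations, sharp Sobolev inequalities, classification results, nonnegative Ricci curvature, Green function, level sets.

\section{Introduction and statement of the main results}

On $\R^n$, $n\ge 3$, the Talenti functions
\begin{equation}\label{talenti}
\Big(\frac{a}{a^2+|x-x_0|^2}\Big)^{\frac{n-2}{2}},\qquad a>0,
\end{equation}
are, up to multiples, the extremals of the Sobolev inequality \cite{Au,Ta}. They are also the only positive solutions of
\begin{equation}\label{critical}
-\Delta u=n(n-2)u^{\frac{n+2}{n-2}},
\end{equation}
by \cite{CGS}. On the other complete manifolds with nonnegative Ricci curvature this picture disappears. The Sobolev inequality fails there with the Euclidean constant \cite{Le}, and so do the Caffarelli--Kohn--Nirenberg inequalities with distance weights considered in \cite{dCX}. The best Sobolev constant is determined by the asymptotic volume ratio \cite{Br,BK}, and degenerates when that ratio vanishes. Moreover, \eqref{critical} has no positive solution. This was proved under additional assumptions by Fogagnolo--Malchiodi--Mazzieri \cite{FMM}, Catino--Monticelli \cite{CM} and Ciraolo--Farina--Polvara \cite{CFP}, and recently in general by He--Sun--Wang \cite{HSW}.

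\smallskip

In this paper we show that a substantial part of the Euclidean theory holds on \emph{every} nonparabolic manifold with nonnegative Ricci curvature, once it is phrased in terms of the Green function. Fix $o\in M$, let $G$ be the minimal positive Green function with pole $o$, normalized so that $G\sim d(o,\cdot)^{2-n}$ near $o$, and set
\[
b=G^{\frac1{2-n}}.
\]
Colding \cite{Co} proved that $|\nabla b|\le1$, with equality at some point only on $\R^n$, where $b$ is the distance from $o$. Since
\[
\Delta F(b)=|\nabla b|^2\Big(F''(b)+\frac{n-1}{b}F'(b)\Big),
\]
replacing $|x-x_0|$ with $b$ in \eqref{talenti} always produces a solution of $-\Delta u=n(n-2)|\nabla b|^2u^{(n+2)/(n-2)}$. The same holds for every radial Euclidean equation. The question is whether these solutions are still extremal, and still the only ones, although the level sets of $b$ have no symmetry and no curvature bound is known for them.

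We study it for the family of Hardy--Sobolev inequalities. Given $0\le s<2$ and $\gamma<(n-2)^2/4$, put
\[
\kappa=\frac{n-2}{2},\qquad \Lambda=\kappa^2-\gamma,\qquad q=\frac{2(n-s)}{n-2},\qquad \beta=(q-2)\sqrt\Lambda,
\]
and
\begin{equation}\label{Ua}
U_a(r)=r^{\sqrt\Lambda-\kappa}\big(a^\beta+r^\beta\big)^{-\frac2{q-2}},\qquad a>0.
\end{equation}
Let $S(n,\gamma,s)$ be the infimum, among radial functions on $\R^n$, of the quotient
\[
\int\big(|\nabla u|^2-\gamma|x|^{-2}u^2\big)\dd x\Big/\Big(\int|x|^{-s}|u|^q\dd x\Big)^{2/q}.
\]
It is attained by $U_a(|x|)$. We write $D^{1,2}(M)$ for the completion of $C_c^\infty(M)$ in the norm $\|\nabla u\|_{L^2}$, and $2^*=2n/(n-2)$.

\begin{theorem}\label{main}
For every $n\ge3$ there is $\epsilon_n>0$ with the following property. Let $(M,g)$ be a complete nonparabolic $n$-manifold with nonnegative Ricci curvature, let $o\in M$, and assume that
\begin{equation}\label{range}
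(\kappa^2-\gamma)(2-s)\le\epsilon_n .
\end{equation}
Then every $u\in D^{1,2}(M)$ satisfies
\begin{equation}\label{sharp}
\int_M|\nabla u|^2\dd\mu-\gamma\int_M\frac{u^2}{b^2}|\nabla b|^2\dd\mu\ \ge\ S(n,\gamma,s)\Big(\int_M\frac{|u|^q}{b^s}|\nabla b|^2\dd\mu\Big)^{\frac2q}.
\end{equation}
Equality holds if and only if $u=c\,U_a(b)$ for some $c\in\R$ and $a>0$.
\end{theorem}

Two cases deserve mention. For $\gamma=0$ and $s$ close to $2$, \eqref{sharp} is the sharp Hardy--Sobolev inequality of Lieb \cite{Li}, with extremals $(a^{2-s}+b^{2-s})^{-(n-2)/(2-s)}$. For $s=0$ and $\gamma$ close to $\kappa^2$, the exponent is the critical one, $q=2^*$. The constant is then $S_n(1-\gamma/\kappa^2)^{(n-1)/n}$, with $S_n$ the Aubin--Talenti constant, as in the Euclidean result of Terracini \cite{Te}. In both cases the best constant depends neither on the manifold nor on the pole, and it is attained. This applies to collapsed manifolds too, for example to ALF gravitational instantons, where the unweighted Sobolev inequality fails with every constant. We know of no earlier sharp inequality with exponent $q>2$ that is attained on all manifolds of this class.

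Our second result is the counterpart of the symmetry theorem of Caffarelli--Gidas--Spruck \cite{CGS}.

\begin{theorem}\label{class}
After decreasing $\epsilon_n$, the following holds for $(M,g)$ and $o$ as in Theorem \ref{main}. Assume \eqref{range}, $\gamma\ge0$ and $s\ge3/2$. Let $u\in C^2(M\setminus\{o\})$ be a positive solution of
\begin{equation}\label{equation}
-\Delta u=|\nabla b|^2\Big(\gamma\frac{u}{b^2}+\frac{u^{q-1}}{b^s}\Big)\qquad\text{in }M\setminus\{o\}.
\end{equation}
Then $u$ is a function of $b$. More precisely, either $u$ is a multiple of some $U_a(b)$, or $u=b^{-\kappa}h(\log b)$, where $h$ is a positive periodic, possibly constant, solution of $h''=\Lambda h-h^{q-1}$.
\end{theorem}

No decay or energy condition is imposed. For all exponents, including $q=2^*$, a classification of low energy solutions of either sign is given in Proposition \ref{low}.

A restriction of the form \eqref{range} is necessary. On $\R^n$, inequality \eqref{sharp} holds if and only if $\Lambda(q^2-4)\le4(n-1)$, by Felli--Schneider \cite{FS} and Dolbeault--Esteban--Loss \cite{DEL}. Our range has the same shape, up to a dimensional factor. However, our $\epsilon_n$ is small and we do not obtain the whole Euclidean range. In particular, \emph{we do not prove \eqref{sharp} for $\gamma=s=0$}. This is the most interesting case and it remains open; Remark \ref{models} verifies it on rotationally symmetric manifolds.

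Both theorems rest on the following result, in which there are no parameters.

\begin{theorem}\label{gap}
Let $(M,g)$ and $o$ be as in Theorem \ref{main}. There is $c_n>0$, depending only on $n$, such that every $u\in D^{1,2}(M)$ satisfies
\begin{equation}\label{sobolev}
\int_M|\nabla u|^2\dd\mu\ge c_n\Big(\int_M|u|^{2^*}|\nabla b|^2\dd\mu\Big)^{\frac2{2^*}}.
\end{equation}
If moreover $\int_{\{b=r\}}u|\nabla b|\dd\sigma=0$ for almost every $r>0$, then
\begin{equation}\label{hardygap}
\int_M|\nabla u|^2\dd\mu\ge(\kappa^2+c_n)\int_M\frac{u^2}{b^2}|\nabla b|^2\dd\mu.
\end{equation}
\end{theorem}

Inequality \eqref{sobolev} is related to the weighted Sobolev inequality of Minerbe \cite{Mi}, whose weight dominates a multiple of $|\nabla b|^2$. That result requires a reverse doubling condition of order greater than two, and its constant depends on that condition. With $\kappa^2$ in place of $\kappa^2+c_n$, inequality \eqref{hardygap} is the Hardy inequality of Carron \cite{Ca}. Its optimality, and the reduction to one variable for functions of $G$, were studied by Devyver--Fraas--Pinchover \cite{DFP}. Means over the level sets of $b$ go back to Colding--Minicozzi \cite{CoMi}. On $\R^n$, symmetry for small parameters was obtained from the spectral gap of the round sphere; see for instance \cite{DELT}.

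The main point here is a substitute for that gap. Averaging the Green kernel over a level set of $b$ gives exactly the Euclidean answer. Under nonnegative Ricci curvature, the kernel is also bounded below pointwise by a fixed fraction of this average. That fraction does not act on functions with zero level means, and \eqref{hardygap} follows by a Doeblin-type argument. No Poincar\'e inequality on level sets or annuli is needed, nor their connectedness.

\medskip

\textbf{Summary.} Section 2 contains estimates on the Green function and the proof of \eqref{sobolev}. In Section 3 we decompose functions along the level sets of $b$ and prove \eqref{hardygap}. Theorems \ref{main} and \ref{class} are proved in Section 4.

\section{Preliminary estimates on the Green function}

From now on $(M,g)$ is complete, connected and nonparabolic, with nonnegative Ricci curvature and dimension $n\ge3$. The letters $C$ and $c$ denote positive constants \emph{depending only on $n$}. We write $\omega=|\mathbb S^{n-1}|$, and $V(x,r)$ is the volume of $B(x,r)$. The symmetric kernel $G(x,y)$ is normalized by $-\Delta G(\cdot,y)=(n-2)\omega\,\delta_y$, and $G$ alone stands for $G(o,\cdot)$.

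Li and Yau \cite[Theorem 5.2]{LY} proved that
\begin{equation}\label{LY}
c\,I(x,d(x,y))\le G(x,y)\le C\,I(x,d(x,y)),\qquad I(x,r)=\int_r^\infty\frac{\rho\dd\rho}{V(x,\rho)}.
\end{equation}
In particular $G$ tends to zero at infinity. If $d(x,y)\le3r\le\rho$, the Bishop--Gromov inequality gives $V(y,\rho)\le V(x,2\rho)\le6^nV(x,\rho/3)$. Hence
\begin{equation}\label{Icomp}
I(x,r)\le C\,I(y,3r)\qquad\text{whenever }d(x,y)\le3r.
\end{equation}
The flux of $\nabla G$ through each regular level set has modulus $(n-2)\omega$. Setting $\dd\nu=|\nabla b|^2\dd\mu$, we obtain from the coarea formula
\begin{equation}\label{flux}
\int_{\{G<\lambda\}}|\nabla G|^2\dd\mu=(n-2)\omega\lambda,\qquad \nu(\{b\le R\})=\frac{\omega}{n}R^n.
\end{equation}
We shall also use that, for $f$ bounded with compact support and $u\in D^{1,2}(M)$,
\begin{equation}\label{dual}
\Big(\int_Mfu\dd\mu\Big)^2\le\frac1{(n-2)\omega}\int_M|\nabla u|^2\dd\mu\iint G(x,y)f(x)f(y)\dd\mu(x)\dd\mu(y).
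\end{equation}
To see this, solve $-\Delta w=f$ with Dirichlet data on an exhaustion of $M$, apply the Cauchy--Schwarz inequality to $\int\langle\nabla w,\nabla u\rangle\dd\mu$, and pass to the limit.

We begin with the familiar quasi-triangle inequality for Green functions.

\begin{proposition}\label{threeG}
There is $\delta\in(0,1)$, depending only on $n$, such that
\[
G(x,y)\ge\delta\min\{G(o,x),G(o,y)\}\qquad\text{for all }x,y\in M\setminus\{o\}.
\]
\end{proposition}

\begin{proof}
Suppose that $d(o,x)\le d(o,y)=r$. Then $d(x,y)\le3r$, so that $G(x,y)\ge cI(y,3r)\ge cI(y,r)\ge cG(o,y)$ by \eqref{LY} and \eqref{Icomp}.
\end{proof}

The next bound improves on the Cheng--Yau estimate at scales where the volume grows slowly.

\begin{proposition}\label{grad}
For every $y\ne o$,
\[
|\nabla b|^2(y)\le C\,\frac{b(y)^n}{V(y,d(o,y))}.
\]
\end{proposition}

\begin{proof}
Let $r=d(o,y)$. By \eqref{LY} and \eqref{Icomp} we have $G<CG(y)$ on $B(y,r/2)$. The function $|\nabla G|^2$ is subharmonic in this ball, by the Bochner formula. The Li--Schoen mean value inequality \cite{LS} bounds its value at the center by $C$ times its average. With \eqref{flux} and the Bishop--Gromov inequality, this gives
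\[
|\nabla G|^2(y)\le\frac{C}{V(y,r)}\int_{\{G<CG(y)\}}|\nabla G|^2\dd\mu\le\frac{C\,G(y)}{V(y,r)}.
\]
Since $|\nabla G|=(n-2)b^{1-n}|\nabla b|$, the claim follows.
\end{proof}

By \eqref{flux}, the distribution function of $G(o,\cdot)$ with respect to $\nu$ is the Euclidean one. We now show that the same upper bound holds, up to a constant, for every other pole.

\begin{proposition}\label{distribution}
For every $x\in M$ and $\lambda>0$,
\[
\nu(\{G(x,\cdot)>\lambda\})\le C\lambda^{-\frac n{n-2}}.
\]
\end{proposition}

\begin{proof}
The function $I(x,\cdot)$ decreases continuously from $+\infty$ to $0$. By \eqref{LY} it is therefore enough to prove that
\begin{equation}\label{ball}
\nu(B(x,r))\le C\,I(x,r)^{-\frac n{n-2}}\qquad\text{for all }r>0.
\end{equation}
Let $D=d(o,x)$. If $r\ge D/2$, every $y\in B(x,r)$ has $d(o,y)\le3r$, and so $G(y)\ge cI(o,3r)\ge cI(x,r)$. Then \eqref{ball} follows from the second identity in \eqref{flux}.

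Assume now that $r<D/2$. For $y\in B(x,r)$ we have $D/2\le d(o,y)\le3D/2$. Thus $V(y,d(o,y))\ge cV(x,D)$ and $G(y)\ge cI(y,3D/2)\ge cI(x,D)$. Proposition \ref{grad} gives
\begin{equation}\label{ball2}
\nu(B(x,r))\le C\vartheta\,I(x,D)^{-\frac n{n-2}},\qquad\vartheta=\frac{V(x,r)}{V(x,D)}\le1.
\end{equation}
Put $\rho_0=\vartheta^{1/n}D$, which lies in $[r,D]$ by the Bishop--Gromov inequality. We use $V(x,\rho)\ge V(x,r)$ on $[r,\rho_0]$ and $V(x,\rho)\ge(\rho/D)^nV(x,D)$ on $[\rho_0,D]$, and get
\[
\int_r^D\frac{\rho\dd\rho}{V(x,\rho)}\le\Big(\frac12+\frac1{n-2}\Big)\vartheta^{-\frac{n-2}n}\frac{D^2}{V(x,D)}.
\]
For $\rho\ge D$ we have $V(x,\rho)\le(\rho/D)^nV(x,D)$, whence $I(x,D)\ge D^2/((n-2)V(x,D))$. Consequently $I(x,r)\le C\vartheta^{-(n-2)/n}I(x,D)$. Inserting this in \eqref{ball2} proves \eqref{ball}.
\end{proof}

The passage to a Sobolev inequality follows the capacitary method of Maz'ya \cite{Ma}.

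\begin{corollary}\label{sobcor}
Inequality \eqref{sobolev} holds for every $u\in D^{1,2}(M)$.
\end{corollary}

\begin{proof}
For a compact set $E$ and any $x\in M$, Proposition \ref{distribution} gives
\[
\int_EG(x,y)\dd\nu(y)\le\int_0^\infty\min\big\{\nu(E),C\lambda^{-\frac n{n-2}}\big\}\dd\lambda\le C\nu(E)^{\frac2n}.
\]
Let $w$ be Lipschitz with compact support and $w\ge1$ on $E$. Applying \eqref{dual} with $f=|\nabla b|^2\mathbf 1_E$, we find
\[
\nu(E)^{\frac2{2^*}}\le C\int_M|\nabla w|^2\dd\mu.
\]
Given $u\in C_c^\infty(M)$ and $j\in\mathbb Z$, take $E_j=\{|u|\ge2^{j+1}\}$ and $w=\min\{(2^{-j}|u|-1)_+,1\}$. Then $4^j\nu(E_j)^{2/2^*}\le Ce_j$, where $e_j$ is the Dirichlet energy of $u$ on $\{2^j<|u|<2^{j+1}\}$. Hence
\[
\int_M|u|^{2^*}\dd\nu\le C\sum_j2^{2^*j}\nu(E_j)\le C\sum_je_j^{2^*/2}\le C\Big(\int_M|\nabla u|^2\dd\mu\Big)^{2^*/2}.\qedhere
\]
\end{proof}

\section{A level set decomposition and a spectral gap}

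We now treat $M^*=M\setminus\{o\}$ as a cylinder, with axial coordinate $t=\log b$. The map $t:M^*\to\R$ is smooth, proper and onto. Moreover $G=e^{-2\kappa t}$ and $\dive(G\nabla t)=0$. Define
\[
\dd m=\frac1\omega G|\nabla t|^2\dd\mu,\qquad\E(\psi,\chi)=\frac1\omega\int_MG\langle\nabla\psi,\nabla\chi\rangle\dd\mu,\qquad\E(\psi)=\E(\psi,\psi),
\]
and let $\|\cdot\|_p$ be the norm of $L^p(m)$. On each regular level set of $t$, the measure $\omega^{-1}G|\nabla t|\dd\sigma$ has total mass one. By the coarea formula, $t$ pushes $m$ forward to the Lebesgue measure on $\R$.

Let $\psi\in C_c^\infty(M^*)$ and $u=b^{-\kappa}\psi$. We have $|\nabla u|^2=G(|\nabla\psi|^2-\kappa\langle\nabla\psi^2,\nabla t\rangle+\kappa^2\psi^2|\nabla t|^2)$, and the middle term integrates to zero. Since $s+\kappa q=n$, it follows that
\begin{equation}\label{transform}
\begin{gathered}
\int_M|\nabla u|^2\dd\mu=\omega\big(\E(\psi)+\kappa^2\|\psi\|_2^2\big),\\
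\int_M\frac{u^2}{b^2}\dd\nu=\omega\|\psi\|_2^2,\qquad\int_M\frac{|u|^q}{b^s}\dd\nu=\omega\|\psi\|_q^q.
\end{gathered}
\end{equation}
Points have zero capacity. Hence $u\mapsto\psi$ identifies $D^{1,2}(M)$ with the completion $\HH$ of $C_c^\infty(M^*)$ in the norm $(\E(\psi)+\|\psi\|_2^2)^{1/2}$. Corollary \ref{sobcor} becomes
\begin{equation}\label{sobcyl}
\|\psi\|_{2^*}^2\le C\big(\E(\psi)+\|\psi\|_2^2\big),\qquad\psi\in\HH.
\end{equation}
For $h\in H^1(\R)$ we have $h(t)\in\HH$ and $\E(h(t))=\int_\R(h')^2$.

The \emph{level mean} of $\psi$ is defined for almost every $\tau$ by
\[
\bar\psi(\tau)=\frac1\omega\int_{\{t=\tau\}}\psi\,G|\nabla t|\dd\sigma.
\]
Thus $\bar\psi(t)$ is the conditional expectation of $\psi$ given $t$, with respect to $m$. In particular $\|\bar\psi\|_{L^p(\R)}\le\|\psi\|_p$.

\begin{lemma}\label{split}
If $\psi\in\HH$, then $\bar\psi\in H^1(\R)$, and
\begin{equation}\label{orth}
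\E(\psi,h(t))=\int_\R\bar\psi'h'\dd\tau\qquad\text{for all }h\in H^1(\R).
\end{equation}
Consequently the function $\phi=\psi-\bar\psi(t)$ has zero level means, and
\[
\E(\psi)=\int_\R(\bar\psi')^2\dd\tau+\E(\phi),\qquad\|\psi\|_2^2=\int_\R\bar\psi^2\dd\tau+\|\phi\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(M^*)$ and $h\in C_c^\infty(\R)$. As $\dive(G\nabla h(t))=h''(t)G|\nabla t|^2$, we have
\[
\E(\psi,h(t))=-\int\psi\,h''(t)\dd m=-\int_\R\bar\psi h''\dd\tau.
\]
The left-hand side is at most $\E(\psi)^{1/2}\|h'\|_{L^2}$ in modulus, and $\bar\psi$ is bounded with compact support. Hence $\bar\psi\in H^1(\R)$, with $\|\bar\psi'\|_{L^2}^2\le\E(\psi)$, and \eqref{orth} holds. The general case follows by density. The last assertion follows by taking $h=\bar\psi$.
\end{proof}

We next introduce the Green kernel in these variables, together with its one-dimensional model:
\[
k(x,y)=\frac{G(x,y)}{2\kappa\sqrt{G(o,x)G(o,y)}},\qquad k_0(\tau)=\frac{e^{-\kappa|\tau|}}{2\kappa}.
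\]

\begin{proposition}\label{kernel}
For every $x\in M^*$ and every bounded Borel function $h$,
\begin{equation}\label{average}
\int k(x,y)h(t(y))\dd m(y)=\int_\R k_0(t(x)-\tau)h(\tau)\dd\tau.
\end{equation}
Moreover, with $\delta$ as in Proposition \ref{threeG},
\begin{equation}\label{doeblin}
k(x,y)=\delta\,k_0(t(x)-t(y))+k_1(x,y),
\end{equation}
where $k_1$ is symmetric and nonnegative, and $\int k_1(x,y)\dd m(y)=(1-\delta)\kappa^{-2}$ for every $x\in M^*$.
\end{proposition}

\begin{proof}
Let $\tau$ be a regular value of $t$ and $\lambda=e^{-2\kappa\tau}$. The function $\min\{G,\lambda\}$ vanishes at infinity. Its Laplacian is minus the measure $|\nabla G|\dd\sigma=2\kappa G|\nabla t|\dd\sigma$ on $\{t=\tau\}$. By the maximum principle it is the Green potential of this measure, that is,
\[
\min\{G(x),\lambda\}=\frac1\omega\int_{\{t=\tau\}}G(x,y)\,G(y)|\nabla t|(y)\dd\sigma(y).
\]
After division by $2\kappa\sqrt{G(x)\lambda}$, this says that the level mean of $k(x,\cdot)$ at $\tau$ is $k_0(t(x)-\tau)$. The coarea formula gives \eqref{average}.

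Proposition \ref{threeG} states precisely that $k(x,y)\ge\delta k_0(t(x)-t(y))$. The integral of $k_1$ is computed from \eqref{average} with $h=1$, since $\int_\R k_0=\kappa^{-2}$.
\end{proof}

\begin{corollary}[Spectral gap]\label{gapcor}
There is $A>0$, depending only on $n$, such that every $\phi\in\HH$ with zero level means satisfies
\begin{equation}\label{transversal}
\|\phi\|_2^2\le A\,\E(\phi),\qquad\|\phi\|_{2^*}^2\le A\,\E(\phi).
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{split}, $\phi$ is a limit in $\HH$ of functions $\psi_j-\bar\psi_j(t)$ with $\psi_j\in C_c^\infty(M^*)$. We may therefore assume that $\phi$ is bounded with compact support. Apply \eqref{dual} with $u=\sqrt G\,\phi$ and $f=\sqrt G\,|\nabla t|^2\phi$. By \eqref{transform}, the result is
\[
\|\phi\|_2^4\le\big(\E(\phi)+\kappa^2\|\phi\|_2^2\big)\iint k(x,y)\phi(x)\phi(y)\dd m(x)\dd m(y).
\]
The first term of \eqref{doeblin} does not contribute to the double integral, because $\bar\phi=0$. Since $2|\phi(x)\phi(y)|\le\phi(x)^2+\phi(y)^2$, the second term contributes at most $(1-\delta)\kappa^{-2}\|\phi\|_2^2$. Therefore
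\[
\E(\phi)\ge\frac{\delta\kappa^2}{1-\delta}\,\|\phi\|_2^2.
\]
This is the first inequality in \eqref{transversal}. The second follows from the first and \eqref{sobcyl}.
\end{proof}

In view of \eqref{transform}, Corollaries \ref{sobcor} and \ref{gapcor} prove Theorem \ref{gap}.

To put the two components of $\psi$ back together we use the commutative case of the martingale convexity inequality of Ricard--Xu \cite{RX}. We include the short proof.

\begin{lemma}\label{convexity}
Let $q>2$, $\psi\in L^q(m)$ and $\phi=\psi-\bar\psi(t)$. Then
\[
\|\psi\|_q^2\le\|\bar\psi\|_{L^q(\R)}^2+(q-1)\|\phi\|_q^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\bar\psi\ne0$. Then $\psi_r=\bar\psi(t)+r\phi$ is nonzero in $L^q(m)$ for all $r$, and $F(r)=\|\psi_r\|_q^2$ is of class $C^2$. Since $\bar\phi=0$, we have $F'(0)=0$. Discarding a nonpositive term and using H\"older's inequality, we get
\[
F''(r)\le2(q-1)\|\psi_r\|_q^{2-q}\int|\psi_r|^{q-2}\phi^2\dd m\le2(q-1)\|\phi\|_q^2.
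\]
Taylor's formula on $[0,1]$ concludes the proof.
\end{proof}

\section{Proof of the main results}

Consider the one-dimensional constant
\[
\Sigma=\inf_{h\in H^1(\R)\setminus\{0\}}\frac{\int_\R\big((h')^2+\Lambda h^2\big)\dd\tau}{\|h\|_{L^q(\R)}^2}.
\]
It is classical \cite{Na} that the minimizers are exactly the multiples and translates of $\cosh(\beta\tau/2)^{-2/(q-2)}$. They correspond to the functions \eqref{Ua} through $u=b^{-\kappa}h(\log b)$. Applying \eqref{transform} to radial functions on $\R^n$ gives $S(n,\gamma,s)=\omega^{1-2/q}\Sigma$.

\begin{proof}[Proof of Theorem \ref{main}]
We first claim that, if $\epsilon_n$ is small enough, every $\phi\in\HH$ with zero level means satisfies
\begin{equation}\label{claim}
(q-1)\Sigma\,\|\phi\|_q^2\le\Lambda\|\phi\|_2^2+\tfrac34\,\E(\phi).
\end{equation}
Let $\theta=n(q-2)/(2q)\in(0,1]$, so that $1/q=(1-\theta)/2+\theta/2^*$. Testing $\Sigma$ with $h=e^{-\alpha|\tau|}$, for $\alpha>0$, gives
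\[
\Sigma\le(\Lambda+\alpha^2)(q/2)^{2/q}\alpha^{-2\theta/n}.
\]
Since $q-2\le4\theta$, we have $(q-1)(q/2)^{2/q}\le e^{3(q-2)/2}\le e^{6\theta}$. Set $B=e^6\alpha^{-2/n}A$. H\"older's inequality, \eqref{transversal} and Young's inequality yield
\begin{align*}
(q-1)\Sigma\,\|\phi\|_q^2&\le(\Lambda+\alpha^2)\,\|\phi\|_2^{2(1-\theta)}\big(B\,\E(\phi)\big)^\theta\\
&\le(\Lambda+\alpha^2)\big(\|\phi\|_2^2+\theta B\,\E(\phi)\big)\\
&\le\Lambda\|\phi\|_2^2+\big(\alpha^2A+\alpha^2B+\Lambda\theta B\big)\E(\phi).
\end{align*}
Fix $\alpha$, depending only on $n$, so small that $\alpha^2A+\alpha^2B\le1/2$. This is possible because $2-2/n>0$, and it fixes $B$. As $\theta\le3(2-s)/2$, claim \eqref{claim} holds whenever $\Lambda(2-s)\le1/(6B)$.

Now let $\psi\in\HH$ and $\phi=\psi-\bar\psi(t)$. Using in turn Lemma \ref{split}, the definition of $\Sigma$ with \eqref{claim}, and Lemma \ref{convexity}, we obtain
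\begin{align*}
\E(\psi)+\Lambda\|\psi\|_2^2&=\int_\R\big((\bar\psi')^2+\Lambda\bar\psi^2\big)\dd\tau+\E(\phi)+\Lambda\|\phi\|_2^2\\
&\ge\Sigma\big(\|\bar\psi\|_{L^q(\R)}^2+(q-1)\|\phi\|_q^2\big)+\tfrac14\,\E(\phi)\\
&\ge\Sigma\,\|\psi\|_q^2+\tfrac14\,\E(\phi).
\end{align*}
By \eqref{transform}, this is \eqref{sharp} with an additional nonnegative remainder. If equality holds in \eqref{sharp}, then $\E(\phi)=0$. Thus $\phi=0$ by \eqref{transversal}, and $\bar\psi$ is either zero or a minimizer for $\Sigma$. Conversely, every such function gives equality.
\end{proof}

We turn to Theorem \ref{class}. If $u$ solves \eqref{equation}, then $\psi=b^\kappa u$ solves $-\dive(G\nabla\psi)=G|\nabla t|^2(\psi^{q-1}-\Lambda\psi)$. Equivalently,
\begin{equation}\label{weak}
\E(\psi,\chi)=\int(\psi^{q-1}-\Lambda\psi)\chi\dd m
\end{equation}
for all Lipschitz $\chi$ with compact support in $M^*$. The first step is a universal bound.

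\begin{proposition}\label{bound}
Let $0\le\gamma<\kappa^2$ and $3/2\le s<2$. Every positive $C^2$ solution of \eqref{weak} satisfies
\[
\psi\le CL\quad\text{on }M^*,\qquad\text{where }L=(q\Lambda/2)^{\frac1{q-2}}.
\]
\end{proposition}

\begin{proof}
Let $h=\bar\psi$, and let $N$ be the level mean of $\psi^{q-1}$. Both are positive and locally bounded. Testing \eqref{weak} with functions of $t$ and using Jensen's inequality, we get
\begin{equation}\label{ode}
-h''+\Lambda h=N\ge h^{q-1}
\end{equation}
in the sense of distributions. In particular, $h$ has a positive representative in $W^{2,\infty}_{\rm loc}(\R)$.

We claim that $h\le L$. Put $W(r)=r^q/q-\Lambda r^2/2$, and suppose that $h_0=h(\tau_0)>L$. Then $W'(h_0)>0$, and $W(r)<W(h_0)$ for all $r\in[0,h_0)$. After a reflection we may assume that $h'(\tau_0)\le0$. Since $h''\le-W'(h)$, we have $h'<0$ on a maximal interval $(\tau_0,\tau_1)$. On this interval $(h')^2/2+W(h)$ is nondecreasing, so that
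\[
(h')^2/2\ge W(h_0)-W(h).
\]
Thus $h'$ stays bounded away from zero once $\tau$ has left $\tau_0$. It follows that $\tau_1=+\infty$ and that $h$ becomes negative, a contradiction.

Fix $\tau\in\R$ and let $Q_\rho=\{|t-\tau|\le\rho\}$. This is a compact set with $m(Q_\rho)=2\rho$. Testing \eqref{ode} with a cutoff function, and recalling that $\Lambda\le\kappa^2$, we find $\int_{Q_2}\psi^{q-1}\dd m\le CL$. Let $P=\psi^{q-2}$ and $p=(q-1)/(q-2)$. The assumption $s\ge3/2$ means that $p\ge n-1$. Hence
\[
\|P\|_{L^{n-1}(Q_2,m)}\le C\|P\|_{L^p(Q_2,m)}\le C(CL)^{1/p}\le C(q\Lambda/2)^{\frac1{q-1}}\le C.
\]
Since $n-1>n/2$, Moser's iteration applies. Indeed, let $\eta$ be supported in $[\tau-2,\tau+2]$ and let $j\ge2$. Testing \eqref{weak} with $\eta(t)^2\psi^{j-1}$ shows that $w=\eta(t)\psi^{j/2}$ satisfies
\[
\E(w)\le Cj\int\big(\eta'(t)^2\psi^j+Pw^2\big)\dd m.
\]
By H\"older's inequality, $\int Pw^2\dd m\le C\|w\|_{2^*}^{2\zeta}\|w\|_2^{2-2\zeta}$, where $\zeta=n/(2n-2)\le3/4$. Then \eqref{sobcyl} and Young's inequality give
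\[
\|w\|_{2^*}^2\le Cj^4\int\big(\eta(t)^2+\eta'(t)^2\big)\psi^j\dd m.
\]
Iterating, we obtain for $1\le\rho<\rho'\le2$
\[
\|\psi\|_{L^\infty(Q_\rho,m)}\le C(\rho'-\rho)^{-n/2}\|\psi\|_{L^2(Q_{\rho'},m)}.
\]
The usual absorption argument \cite[Theorem 4.1]{HL} lowers the exponent on the right-hand side to one, so that
\[
\|\psi\|_{L^\infty(Q_1,m)}\le C\int_{Q_2}\psi\dd m\le CL.
\]
By unique continuation, the critical set of $G$ has empty interior. Thus $m$ has full support, and the bound holds at every point. Since $\tau$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $f(r)=r^{q-1}+\gamma r$, so that $-\Delta u=\sqrt G\,|\nabla t|^2f(\psi)$. We first show that
\begin{equation}\label{integral}
\psi(x)=\int k(x,y)f(\psi(y))\dd m(y).
\end{equation}
By Proposition \ref{bound} and \eqref{average}, the right-hand side is a bounded function $\tilde\psi$. Moreover, $\sqrt G\,\tilde\psi$ is the Green potential of $\sqrt G\,|\nabla t|^2f(\psi)$. Hence $v=\sqrt G\,(\psi-\tilde\psi)$ is harmonic in $M^*$ and bounded by a multiple of $\sqrt G$. For each $\epsilon>0$ we have $|v|\le\epsilon(G+1)$ near $o$ and near infinity, and therefore everywhere by the maximum principle. So $v=0$, which is \eqref{integral}.

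Let $\ell$ be the maximum of $f'$ on $[0,\sup\psi]$. By Proposition \ref{bound}, and because $q-2\le1$,
\[
\ell\le\gamma+(q-1)\,\frac q2\,C^{q-2}\Lambda\le\kappa^2+C\Lambda(q-2).
\]
As $q-2=(2-s)/\kappa$, we can choose $\epsilon_n$ so that \eqref{range} implies $\ell\le(1+\delta)\kappa^2$.

Define
\[
\psi_*(\tau)=\min_{\{t=\tau\}}\psi,\qquad\Omega=\sup_{M^*}\big(\psi-\psi_*(t)\big)<+\infty,\qquad z=f(\psi)-f(\psi_*(t)).
\]
The function $\psi_*$ is bounded and lower semicontinuous, and $0\le z\le\ell\,\Omega$. From \eqref{integral} and \eqref{doeblin},
\begin{align*}
\psi(x)={}&\int k(x,y)f(\psi_*(t(y)))\dd m(y)+\delta\int k_0(t(x)-t(y))z(y)\dd m(y)\\
&+\int k_1(x,y)z(y)\dd m(y).
\end{align*}
The first term depends only on $t(x)$, by \eqref{average}, and clearly so does the second. The third takes values in $[0,(1-\delta)\kappa^{-2}\ell\,\Omega]$. Comparing two points of the same level set, we conclude that
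\[
\Omega\le(1-\delta)\kappa^{-2}\ell\,\Omega\le(1-\delta^2)\,\Omega.
\]
Hence $\Omega=0$, that is, $\psi=h(t)$. By \eqref{ode}, $h$ is a positive solution of $h''=\Lambda h-h^{q-1}$ on $\R$. The quantity $(h')^2/2+W(h)$ is constant, and it cannot be positive, since $h$ never vanishes. If it is negative, $h$ is periodic. If it is zero, $h$ is a translate of $L\cosh(\beta\tau/2)^{-2/(q-2)}$, and $u$ is a multiple of some $U_a(b)$.
\end{proof}

The gap also gives a classification for all exponents up to the critical one, under an energy bound and without any sign condition.

\begin{proposition}\label{low}
There is $\eta_n>0$, depending only on $n$, with the following property. Let $0\le s<2$ and $\gamma<\kappa^2$. Let $u\in D^{1,2}(M)$ be a weak solution of \eqref{equation}, with $|u|^{q-2}u$ in place of $u^{q-1}$, and assume that
\[
\Big(\int_M\frac{|u|^q}{b^s}|\nabla b|^2\dd\mu\Big)^{1-\frac2q}\le\eta_n .
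\]
Then $u$ is a multiple of some $U_a(b)$.
\end{proposition}

\begin{proof}
Test the equation for $\psi=b^\kappa u$ with $\phi=\psi-\bar\psi(t)$. By Lemma \ref{split}, H\"older's inequality and \eqref{transversal},
\[
\E(\phi)\le\int\big(|\psi|^{q-2}\psi-|\bar\psi(t)|^{q-2}\bar\psi(t)\big)\phi\dd m\le2(q-1)\|\psi\|_q^{q-2}A\,\E(\phi).
\]
Since $q\le6$, we get $\phi=0$ if $\eta_n$ is small. Then $\bar\psi$ is a solution in $H^1(\R)$ of $h''=\Lambda h-|h|^{q-2}h$. Hence it is either zero or, up to sign and translation, $L\cosh(\beta\tau/2)^{-2/(q-2)}$.
\end{proof}

For the positive solutions proportional to $U_a(b)$, the left-hand side of the assumption in Proposition \ref{low} equals $S(n,\gamma,s)$, which tends to zero as $\gamma\to\kappa^2$. So, for fixed $s$ and for $\gamma$ close to $\kappa^2$, the proposition covers all solutions whose energy is at most an arbitrarily large multiple of the least one.

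\begin{remark}\label{models}
Suppose that $g=\mathrm dr^2+f(r)^2g_{\mathbb S^{n-1}}$ around the pole $o$, on all of $M$. Then $f$ is concave and unbounded, and $0\le f'\le1$. Consequently
\[
b^{2-n}=(n-2)\int_r^\infty f^{1-n}\dd\rho\ge f^{2-n},\qquad f\,\frac{\mathrm dt}{\mathrm dr}=\Big(\frac bf\Big)^{n-2}\le1.
\]
In the coordinates $(t,\xi)\in\R\times\mathbb S^{n-1}$, the measure $m$ is the same as for $\R^n$, while $\E(\psi)\ge\int(\psi_t^2+|\nabla_\xi\psi|^2)\dd m$. By \cite{DEL}, inequality \eqref{sharp} then holds in the whole Euclidean range, including $\gamma=s=0$. We do not know whether this is true on every nonparabolic manifold with nonnegative Ricci curvature.
\end{remark}

\end{document}
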